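\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\GG}{{\Gamma}}
\newcommand{\dD}{{\Delta}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\RP}{{\mathbb {RP}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{A short proof that B\"acklund transformations of centro-affine curves preserve two pre-symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Centro-affine curves and the transformations $T_c$}

This note concerns the paper \cite{Tab}, in which S. Tabachnikov realized the B\"acklund transformation of the KdV equation as a family of maps $T_c$ on centro-affine curves. The main theorem there says that these maps preserve two pre-symplectic forms, $\omega$ and $\Omega$. We give a simpler proof, working directly from the definitions. The idea is that a deformation of a curve and the corresponding deformation of its image are produced by one and the same loop of traceless matrices, and that $\Omega$ can be written in terms of such loops alone, with no reference to the curve.

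Let $[\, ,]$ be the determinant of two plane vectors. A {\it centro-affine curve} is a smooth map $\GG:\R\to\R^2$ such that
$$
[\GG,\GG']=1,\qquad \GG(t+\pi)=-\GG(t).
$$
Since $[\GG,\GG'']=0$, one has $\GG''=p\GG$ for a $\pi$-periodic function $p$. The curves that make a half-turn about the origin on $[0,\pi]$ form the space $\widetilde\CC$.

Fix a constant $c$. By definition, $T_c(\GG)=\dD$ if $\GG,\dD\in\widetilde\CC$ and
\begin{equation} \label{rel}
[\GG(t),\dD(t)]=c \quad\text{for all } t.
\end{equation}
If $c=0$, then $\dD=\pm\GG$ and there will be nothing to prove, so let $c\ne0$. For the projections $\gamma,\delta$ of the two curves to $\RP^1$, the relation reads $\gamma'\delta'/(\delta-\gamma)^2=1/c^2$.

This relation is a partially defined 2-2 map \cite{Tab}; see \cite{BBT} for its domain, and \cite{AFIT,AFT} for its versions on polygons. We shall not need these facts: the argument applies at every pair of curves satisfying (\ref{rel}), and hence to every branch of $T_c$.

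\section{The two forms and a trace formula}

A tangent vector to $\widetilde\CC$ at $\GG$ is a vector field $U(t)$ with $U(t+\pi)=-U(t)$ and
\begin{equation} \label{tang}
[U,\GG']+[\GG,U']=0.
\end{equation}
The forms in question are due to U. Pinkall \cite{Pin} and to A. Fujioka and T. Kurose \cite{FK}, respectively:
$$
\omega(U_1,U_2)=\int [U_1,U_2]\ dt,\qquad
\Omega(U_1,U_2)=\int \big([U_1',U_2']+p[U_1,U_2]\big)\ dt.
$$
All integrals are taken over $[0,\pi]$. This pair of forms is the centro-affine counterpart of the bi-Hamiltonian structure of KdV, see \cite{FK}.

We use one fact of linear algebra: for a $2\times2$ matrix $M$ and vectors $x,y$,
\begin{equation} \label{trace}
[Mx,y]+[x,My]=(\Tr M)\,[x,y].
\end{equation}
In particular, a traceless matrix moves across the bracket with a change of sign.

\begin{lemma} \label{key}
Let $A(t)$ and $B(t)$ be smooth $\pi$-periodic traceless matrices such that $A\GG$ and $B\GG$ are tangent vectors at $\GG$. Then $\GG(t)$ is an eigenvector of $A'(t)$ and of $B'(t)$, and
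$$
\Omega(A\GG,B\GG)=-\int \Tr (BA')\ dt.
$$
\end{lemma}

\proof
By (\ref{trace}), equation (\ref{tang}) for $U=A\GG$ reduces to $[\GG,A'\GG]=0$, and likewise for $B$. This is the first claim, and it implies that $[A'\GG,B'\GG]=0$.

From the integrand of $\Omega$, which is $[A'\GG+A\GG',(B\GG)']+p[A\GG,B\GG]$, subtract the derivative of a periodic function
$$
[A\GG',B\GG]'=[A'\GG',B\GG]+p[A\GG,B\GG]+[A\GG',(B\GG)'].
$$
What remains is
$$
[A'\GG,B\GG']+[B\GG,A'\GG']=-[BA'\GG,\GG']-[\GG,BA'\GG']=-\Tr(BA'),
$$
where both equalities come from (\ref{trace}).
\proofend

\begin{remark}
{\rm The integral in the lemma is the standard cocycle of the loop algebra. That it gives rise to the Virasoro structure on Hill's equations is well known: this is the Drinfeld--Sokolov reduction \cite{DS}; see \cite[Theorem 5.6]{AM} for a statement in terms of 2-forms. Lemma \ref{key} is an elementary version of this fact. Note that the vector $A\GG$ does not determine the matrix $A$. Our contribution is to use this freedom to treat $\GG$ and $T_c(\GG)$ simultaneously.
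}
\end{remark}

\section{Invariance of the forms under $T_c$}

Let $T_c(\GG)=\dD$, and let $U,V$ be tangent vectors at $\GG,\dD$ such that the differential of $T_c$ takes $U$ to $V$. Linearizing (\ref{rel}), we get
\begin{equation} \label{lin}
[U,\dD]+[\GG,V]=0.
\end{equation}
Since $c\neq0$, the vectors $\GG(t),\dD(t)$ form a basis. Hence the equations
\begin{equation} \label{matrix}
A\GG=U,\qquad A\dD=V
\end{equation}
define a smooth $\pi$-periodic matrix $A(t)$. By (\ref{trace}), equation (\ref{lin}) says that $A$ is traceless.

We are ready to prove Theorem 1 of \cite{Tab}.

\begin{theorem} \label{main}
One has $T_c^*(\omega)=\omega$ and $T_c^*(\Omega)=\Omega$.
\end{theorem}

\proof
Take two pairs $(U_1,V_1)$ and $(U_2,V_2)$ of tangent vectors satisfying (\ref{lin}), and let $A$ and $B$ be their matrices (\ref{matrix}). Lemma \ref{key}, applied to $\GG$ and then to $\dD$, gives
$$
\Omega(U_1,U_2)=-\int \Tr(BA')\ dt=\Omega(V_1,V_2).
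$$
Thus $\Omega$ is invariant.

Now consider $\omega$. Differentiating (\ref{rel}) in $t$, we see that $[\dD,\GG']=[\GG,\dD']$; call this function $a$. Then
\begin{equation} \label{frame}
c\GG'=\dD-a\GG,\qquad c\dD'=a\dD-\GG,
\end{equation}
as one checks by taking brackets with $\GG$ and $\dD$. By Lemma \ref{key}, the traceless matrices $A'$ and $B'$ are diagonal in the basis $\GG,\dD$; let their diagonal entries be $\alpha,-\alpha$ and $\beta,-\beta$. Differentiate $[A\GG,B\dD]$ using (\ref{frame}). The two terms with $a$ cancel, and $[A\GG,B'\dD]=\beta[\GG,A\dD]$ by (\ref{trace}), so
$$
[A\GG,B\dD]'=\frac1c\big([A\dD,B\dD]-[A\GG,B\GG]\big)+\alpha[\GG,B\dD]+\beta[\GG,A\dD].
$$
Integrating over the period, we obtain
$$
\omega(U_1,U_2)-\omega(V_1,V_2)=c\int\big(\alpha[\GG,B\dD]+\beta[\GG,A\dD]\big)\ dt.
$$
When the two pairs are interchanged, the left hand side changes sign and the right hand side stays the same. Therefore both are zero.
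\proofend

\begin{remark}
{\rm The proof in \cite{Tab} writes tangent vectors as $-\frac12f'\GG+f\GG'$, and expresses the two forms and equation (\ref{lin}) in terms of such functions $f$. The case of $\omega$ is then short as well. For $\Omega$, that proof finds both potentials from a Riccati equation, differentiates the linearized relation, and goes through several rounds of substitution and integration by parts. Lemma \ref{key} replaces all of this; in particular, the potentials of the two curves are never compared.

At the level of potentials, the view of B\"acklund transformations as canonical ones is classical \cite{KoW}. So is their description as the interchange of the two factors of a shifted Hill operator, see \cite{Ad}. Since the Miura map is Poisson \cite{KuW}, this description yields the invariance of one bracket in the KdV pencil, which depends on $c$. Theorem \ref{main} concerns two fixed forms on the space of curves, and these results are not used in its proof.
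}
\end{remark}

\begin{remark}
{\rm The proof gives more than stated. The argument for $\Omega$ does not involve (\ref{frame}). Hence $\Omega$ is preserved by the relation $[\GG(t),\dD(t)]=c(t)$ for every fixed smooth $\pi$-periodic function $c(t)$ without zeros.

Both arguments also work over $\C$, and for twisted curves with a fixed monodromy $M\in\SL(2)$. In the latter case the curves and the tangent vectors satisfy $X(t+\pi)=MX(t)$, so that $A(t+\pi)=MA(t)M^{-1}$, and likewise for $B$. The two functions whose derivatives we discarded, $[A\GG',B\GG]$ and $[A\GG,B\dD]$, are still periodic.
}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} M. Adler. {\it On the B\"acklund transformation for the Gel'fand--Dickey equations.} Comm. Math. Phys. {\bf 80} (1981), 517--527.

\bibitem{AM} A. Alekseev, E. Meinrenken. {\it On the coadjoint Virasoro action.} arXiv:2211.06216.

\bibitem{AFIT} M. Arnold, D. Fuchs, I. Izmestiev, S. Tabachnikov. {\it Cross-ratio dynamics on ideal polygons.} arXiv:1812.05337.

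\bibitem{AFT} M. Arnold, D. Fuchs, S. Tabachnikov. {\it A family of integrable transformations of centroaffine polygons: geometrical aspects.} arXiv:2112.08124.

\bibitem{BBT} M. Bialy, G. Bor, S. Tabachnikov. {\it Self-B\"acklund curves in centroaffine geometry and Lam\'e's equation.} arXiv:2010.02719.

\bibitem{DS} V. Drinfeld, V. Sokolov. {\it Lie algebras and equations of Korteweg--de Vries type.} J. Soviet Math. {\bf 30} (1985), 1975--2036.

\bibitem{FK} A. Fujioka, T. Kurose. {\it Multi-Hamiltonian structures on spaces of closed equicentroaffine plane curves associated to higher KdV flows.} SIGMA {\bf 10} (2014), Paper 048.

\bibitem{KoW} Y. Kodama, M. Wadati. {\it Theory of canonical transformations for nonlinear evolution equations. I.} Progr. Theoret. Phys. {\bf 56} (1976), 1740--1755.

\bibitem{KuW} B. Kupershmidt, G. Wilson. {\it Modifying Lax equations and the second Hamiltonian structure.} Invent. Math. {\bf 62} (1981), 403--436.

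\bibitem{Pin} U. Pinkall. {\it Hamiltonian flows on the space of star-shaped curves.} Results Math. {\bf 27} (1995), 328--332.

\bibitem{Tab} S. Tabachnikov. {\it On centro-affine curves and B\"acklund transformations of the KdV equation.} arXiv:1808.08454.

\end{thebibliography}

\end{document}
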